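# A Universal Law for the Duration of Hawkes Process Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of a Hawkes process cluster does not depend on the shape of the excitation kernel, but its duration does, and existing descriptions of the duration distribution need an exponential kernel or a regular tail. We remove these assumptions. For an irreducible multivariate cluster conditioned to have $n$ events, we show that the duration is asymptotically distributed as the highest point of a random parking function's path after each point has been raised by an independent extra delay. The tail of this delay is an explicit nested square root, and the approximation is uniform over all kernel shapes. We give two applications. First, we find necessary and sufficient conditions for the duration to have a limit law, and we list all possible limits. Second, we obtain an asymptotically exact heavy traffic formula for the mean duration of every univariate cluster whose mean duration is finite.

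**Key words:** Hawkes processes, cluster duration, parking functions, Brownian excursion, weighted height of random trees, heavy traffic

## 1. Introduction

A Hawkes process is a superposition of independent clusters, each made of one outside event and everything that it triggers (Hawkes 1971, Hawkes and Oakes 1974). Depending on the application, a cluster may be an aftershock sequence, an outbreak, or a conversation between a customer and an agent. Branching process theory says how many events it contains. The time until its last event is much harder to describe, and that is our subject.

Hawkes and Oakes (1974) derived a nonlinear integral equation for the duration distribution, and Møller and Rasmussen (2005) used it to obtain bounds and numerical approximations. Daw (2024) conditioned on the cluster size and found that the compensator transformed epochs are governed by a uniformly random parking function, whatever the kernel. For the exponential kernel he inverted the transform and expressed the duration as a sum of conditionally independent exponential variables. He named multivariate processes as a next step. Daw and Goel (2026) have since computed the mean duration for the exponential kernel, and they point to the loss of memorylessness as a hurdle for other kernels.

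In the literature on random trees, the duration is called the weighted height. For one type and a fixed delay distribution with tail $\bar F$, Durrett et al. (1991) found its size-conditioned limit in three cases. If $x^2\bar F(x)\to0$, the limit is the maximum of a Brownian excursion. If $\bar F$ varies regularly with index above $-2$, the largest single delay dominates. In a borderline case both effects appear. Janson and Marckert (2005) and Marzouk (2020) developed functional versions, in which large steps become "hairs" on a continuous path. Maillard (2016) treated domination by one regularly varying step on general trees. In all these regimes, no line of descent contains two macroscopic steps. That can fail when the tail is irregular or when the kernel changes with $n$.

Our main result, Theorem 1, has no condition on the shapes of the kernels and allows any finite number of types. Uniformly over all shapes, the duration of a cluster of size $n$ is close in distribution to
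$$\max_{1\le k<n}\{2\mu_nw_k+Y_k\}.$$
Here $w$ is the path of one uniformly random parking function, $\mu_n$ is a truncated mean, and the $Y_k$ are i.i.d. Their tail is a nested square root that accounts for chains of long delays of every length. Iterated square roots of this kind are familiar from the probability that a critical lineage collects several rare mutations (Durrett et al. 2009). Our general strategy of passing to the limit in a nonlinear equation for the tail is also used by Lalley and Shao (2015). The main new step is to separate short delays from long ones, with no loss in the leading constant, when the delay distribution offers no gap between them.

Section 2 defines the model and collects background. Section 3 shows how to condition on the size uniformly in the kernels. Section 4 states and proves the universal approximation. Section 5 determines exactly which kernels give a limit law (Theorem 2), Section 6 gives the heavy traffic formula for the mean (Theorem 3), and Section 7 concludes.

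## 2. Model, Scope, and Background

### 2.1. Multivariate Clusters and Critical Branching

Fix $d\ge1$ and nonnegative integrable kernels $g_{ij}$ on $[0,\infty)$. An event of type $i$ at time $s$ adds $g_{ij}(t-s)$ to the intensity of type $j$. We assume only that the branching matrix $\rho_{ij}=\int g_{ij}$ is irreducible with spectral radius in $(0,1)$.

**Definition 1 (Hawkes Cluster).** Begin with one event of type $o$ at time $0$. Each event of type $i$ independently has $\mathsf{Pois}(\rho_{ij})$ children of type $j$. They follow it after independent delays whose law $F_{ij}$ has density $g_{ij}/\rho_{ij}$. The size $N$ is the number of events, and the duration $\tau$ is the time of the last one. We write $\tau_n$ for $\tau$ conditioned on $N=n$.

Given $N$, the cluster may be taken to be critical. The functions $y_i(z)=\mathrm E_i[z^N]$, indexed by the initial type, solve $y_i=z\exp(\sum_j\rho_{ij}(y_j-1))$. Let $z_*$ be their smallest radius of convergence. Differentiating shows that the Jacobian $(y_i\rho_{ij})$ has spectral radius below one for $z<z_*$. If $z$ or some $y_i$ were unbounded there, irreducibility would make every $y_i$ unbounded, which is impossible. So $z_*$ and $y(z_*)$ are finite. By the implicit function theorem and Pringsheim's theorem, the spectral radius at $z_*$ is one.

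Reweighting by $z_*^N$ preserves the law given $N$. It produces a cluster with the same delay laws and the critical branching matrix
$$K_{ij}=\rho_{ij}\,y_j(z_*).$$
From now on, $\mathrm P_i$ and $\mathrm E_i$ refer to this critical cluster. Choose positive vectors with
$$\omega K=\omega,\qquad Kh=h,\qquad \sum_i\omega_i=\sum_i\omega_ih_i^2=1 .$$
The system for $y$ is analytic, nonlinear and strongly connected, and every size has positive probability. The theorem of Drmota (1997) on such systems gives $\mathrm P_i(N=n)\sim \text{const}\cdot n^{-3/2}$. As we check after Lemma 3, the constant is
$$\mathrm P_i(N=n)\sim h_i/\sqrt{2\pi n^3}.\tag{1}$$

The kernels enter our results through a typical delay $X$ and the type $J$ of the child at its end:
$$\mathrm P(J=j,\,X\in \mathrm dx)=\sum_i\omega_iK_{ij}F_{ij}(\mathrm dx),\qquad H=h_J,\qquad \bar F(x)=\mathrm P(X>x).$$
When $d=1$, we have $K=H=1$ and $X$ has density $g/\rho$.

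Positive constants $c,C$ depend only on $K$. Primed constants may also depend on the fixed parameters of the argument at hand, but not on $n$.

### 2.2. Parking Functions and Brownian Excursions

**Definition 2 (Parking Path).** Let $\Pi$ be uniform on the parking functions of length $n-1$, that is, the positive integer vectors whose sorted entries satisfy $\Pi_{(i)}\le i$. Its path is $w_k=|\{i:\Pi_i\le k\}|-k$.

The process $w_{\lceil(n-1)x\rceil}/\sqrt n$, $0\le x\le1$, converges in distribution in the uniform norm to the standard Brownian excursion $\mathbf e$ (Chassaing and Marckert 2001, Diaconis and Hicks 2017). The maximum $\mathbf e^*$ has a continuous law with support $[0,\infty)$ and a Gaussian tail.

A *profile* is a pair $(a,\nu)$, where $a\in[0,\infty]$ and $\nu:\mathbb R\to[0,\infty]$ is nonincreasing and infinite on $(-\infty,0)$. Its *threshold* is $t_0=\inf\{t:\nu(t)<\infty\}$. The profile is *finite* if $a,t_0<\infty$. A point $t\ne t_0$ is *good* if $\nu$ is continuous there. Profiles converge if $a_n\to a$ and $\nu_n\to\nu$ at all good points. By Helly's theorem, every sequence of profiles has a convergent subsequence.

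For $s>0$ and a finite profile, define
$$\Phi_s(t)=\mathrm E\exp\Big(-s\int_0^1\nu(t-2a\sqrt s\,\mathbf e_x)\,\mathrm dx\Big).$$
For any other profile put $\Phi_s=0$.

If the profile is finite and $\nu(\infty)=0$, then $\Phi_s$ agrees at good points with the distribution function of the following variable $M_s$. Attach Poisson hairs at uniform positions to the graph of $2a\sqrt s\,\mathbf e$, with a mean number $s\nu(y+)$ of hairs longer than $y>t_0$. Then $M_s$ is the larger of the highest tip and $t_0+2a\sqrt s\,\mathbf e^*$. Its left endpoint is $t_0$, and for $\delta>0$,
$$1-e^{-s\nu(t)}\le1-\Phi_s(t)\le s\nu(t-\delta)+\mathrm P(2a\sqrt s\,\mathbf e^*>\delta).\tag{2}$$

**Lemma 1.** *Suppose that $(a_n,\nu_n)\to(a,\nu)$ with $a_n<\infty$, and that $f_n\to\mathbf e$ in distribution in the uniform norm. Then, for good $t$,*
$$\mathrm E\exp\Big(-\int_0^1\nu_n(t-2a_nf_n(x))\,\mathrm dx\Big)\to\Phi_1(t).$$
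*In particular, $\Phi_s(t)$ is continuous in $s$.*

*Proof.* By Skorokhod's representation, assume $f_n\to\mathbf e$ almost surely. Almost surely $t-2a\mathbf e^*\ne t_0$. If it is smaller than $t_0$, the integrand tends to infinity on an interval. If it is larger, the integrand is eventually bounded. It also converges for almost every $x$, because $t$ is good when $a=0$, and because $\mathbf e$ spends no time in a countable set when $a>0$. ∎

The next lemma is a form of the classical Feynman–Kac formula. For the excursion theory that it uses, see Revuz and Yor (1999, Chapter XII).

**Lemma 2.** *For a finite profile, $\lambda\ge0$ and $t>t_0$, let*
$$u_\lambda(t)=\int_0^\infty\big(1-e^{-\lambda s}\Phi_s(t)\big)\frac{\mathrm ds}{\sqrt{2\pi s^3}}.\tag{3}$$
*If $a=0$, then $u_\lambda=\sqrt{2(\lambda+\nu)}$. If $a>0$, then $u_\lambda$ is the only nonnegative, locally absolutely continuous solution on $(t_0,\infty)$ of*
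$$au'+u^2/2=\lambda+\nu\tag{4}$$
*with $u(t_0+)=\infty$. In that case $u_\lambda=2ay'/y$, where $y>0$ solves $2a^2y''=(\lambda+\nu)y$ and $y(t_0+)=0$.*

*Proof.* The case $a=0$ is direct integration. Let $a>0$, and run a Brownian motion $B$ of variance $4a^2$ from $x>t_0$ until it first reaches a level $T>x$. Index its excursions below the running maximum by their level. They form a Poisson process whose durations have intensity $(2a)^{-1}(2\pi s^3)^{-1/2}\mathrm ds$. The exponential formula gives
$$y(x):=\mathrm E\exp\Big(-\int(\lambda+\nu(B_r))\,\mathrm dr\Big)=\exp\Big(-\frac1{2a}\int_x^Tu_\lambda\Big).$$
This function is positive, and by the Feynman–Kac formula it is a $C^1$ solution of the linear equation. Since $\nu=\infty$ below $t_0$, we have $y(t_0+)=0$. As $u_\lambda$ is monotone, it equals $2ay'/y$ everywhere on $(t_0,T)$, and (4) follows. Convexity of $y$ gives $u_\lambda(t)\ge2a/(t-t_0)$.

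Any other solution $u$ satisfies $a(1/u)'\le1/2$ near $t_0$, so $u(t)\ge2a/(t-t_0)$ there. Hence $\exp(\int u/2a)$ is also an increasing convex solution of the linear equation that vanishes at $t_0$. Both solutions have bounded derivatives near $t_0$, so their constant Wronskian is zero. ∎

## 3. Size Conditioning through Generating Functions

In this section the delay laws may be any probability laws on $[0,\infty)$, so that we can truncate them later. For $\lambda\in[0,1]$, define
$$U_i(t)=1-\mathrm E_i[e^{-\lambda N};\tau\le t],\qquad Q_i(t)=\mathrm P_i(\tau>t).$$
These functions are nonincreasing and equal one for $t<0$, and $Q$ is the case $\lambda=0$ of $U$. For a vector $U$, write $\bar U=(\omega\cdot U)/(\omega\cdot h)$. Our first step reduces the $d$ Hawkes–Oakes equations to one.

**Lemma 3.** *For $t\ge0$, we have $U_i(t)=h_i\bar U(t)(1+O(\bar U(t)))$ and*
$$\tfrac12\bar U(t)^2\big(1+O(\bar U(t))\big)=\lambda+\mathrm E[U_J(t-X)-U_J(t)].\tag{5}$$
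*The implied constants depend only on $K$, and each factor $1+O(\bar U(t))$ lies in $[c,C]$.*

*Proof.* Let $\psi(u)=-\log(1-u)-u$. Conditioning on the first generation gives
$$U_i(t)+\psi(U_i(t))=\lambda+\sum_jK_{ij}\int U_j(t-x)F_{ij}(\mathrm dx)=\lambda+(KU(t))_i+\Delta_i,\tag{6}$$
where $\Delta_i\ge0$. Since $1-U_i(t)\ge e^{-1}\mathrm P_i(N=1)$, we have $U_i^2/2\le\psi(U_i)\le U_i^2/2+CU_i^3$. Thus $CU_i\ge K_{ij}U_j$, and irreducibility makes all coordinates comparable.

Multiplying (6) by $\omega$ gives $\lambda+\omega\cdot\Delta=\sum_i\omega_i\psi(U_i)$, which is comparable to $\bar U^2$. Hence $(I-K)U=O(\bar U^2)$. The matrix $I-K$ is invertible on $\{x:\omega\cdot x=0\}$, so $U-h\bar U=O(\bar U^2)$. Substituting this and using $\sum_i\omega_ih_i^2=1$ proves (5). ∎

Letting $t\to\infty$ and then $\lambda\to0$ gives $1-\mathrm E_ie^{-\lambda N}\sim h_i\sqrt{2\lambda}$. This identifies the constant in (1).

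The function $U$ averages over sizes. To recover a single size, we show that nearby sizes behave alike, whatever the kernels.

**Lemma 4.** *For $t\in[0,\infty]$ and $n\le n'\le2n$,*
$$\big|n'\mathrm P_o(N=n',\tau\le t)-n\mathrm P_o(N=n,\tau\le t)\big|\le\frac C{\sqrt n}\Big(\frac{n'-n}n\Big)^{1/4}.\tag{7}$$
*Consequently, for $t\ge0$,*
$$\mathrm P(\tau_n\le t)^5\le\frac{C}{\sqrt n\,\bar Q(t)},\qquad \mathrm P(\tau_n>t)^5\le C\sqrt n\,\mathrm E_o[e^{-N/n};\tau>t].\tag{8}$$

*Proof.* Let $W_i(z,t)=\mathrm E_i[z^N;\tau\le t]$, where $z=re^{\mathrm i\phi}$, $r<1$ and $0<|\phi|\le\pi$. If $N'$ is an independent copy of $N$, then (1) gives
$$1-|\mathrm E_ie^{\mathrm i\phi N}|^2=\mathrm E_i[1-\cos\phi(N-N')]\ge \mathrm P_i(N=1)\,\mathrm E_i[1-\cos\phi(N-1)]\ge c\sqrt{|\phi|}.$$
Because $(\cos x)^+\le(1+\cos x)/2$, it follows that
$$|W_i(z,t)|\le\tfrac12\big(1+|\mathrm E_ie^{\mathrm i\phi N}|\big)\le1-c\sqrt{|\phi|}.$$

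Write $\partial=z\,\mathrm d/\mathrm dz$ and $(\mathcal Kf)_i(t)=\sum_jK_{ij}\int f_j(t-x)F_{ij}(\mathrm dx)$. The operator $\mathcal K$ has norm at most one for $\|f\|=\sup_{i,t}|f_i(t)|/h_i$. For $t\ge0$ we have $W=z\exp(\mathcal K(W-1))$ coordinatewise, so
$$\partial W=W(1+\mathcal K\partial W),\qquad\partial^2W=W\big((1+\mathcal K\partial W)^2+\mathcal K\partial^2W\big).\tag{9}$$
Both derivatives have finite norm because $r<1$. Therefore $\|\partial W\|\le C|\phi|^{-1/2}$ and $\|\partial^2W\|\le C|\phi|^{-3/2}$.

Now use the inversion formula
$$r^nn\,\mathrm P_o(N=n,\tau\le t)=\frac1{2\pi}\int_{-\pi}^\pi\partial W_o(re^{\mathrm i\phi},t)\,e^{-\mathrm in\phi}\,\mathrm d\phi .$$
For $n'>n$, put $\phi_0=(n(n'-n))^{-1/2}$. On $|\phi|\le\phi_0$, the integrals for $n$ and $n'$ differ by at most $C(n'-n)\phi_0^{3/2}$. On $|\phi|>\phi_0$, integration by parts bounds each by $C\phi_0^{-1/2}/n$. Letting $r\uparrow1$ proves (7).

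Let $A$ be $\{\tau\le t\}$ or its complement, and let $x=\mathrm P_o(A\mid N=n)$. By (1) and (7), we have $n'\mathrm P_o(N=n',A)\ge cx/\sqrt n$ for at least $cx^4n$ integers $n'\in[n,2n]$. Thus
$$\mathrm P_o(n\le N\le2n,\,A)\ge cx^5/\sqrt n.$$
This gives the second bound in (8). For the first, take $z\in(0,1)$ in (9). Then $\partial W$ is nondecreasing in $t$ and $W_i\le1-c\bar Q(t)$, so $\max_i\partial W_i(z,t)/h_i\le C/\bar Q(t)$. Letting $z\uparrow1$ gives $\mathrm E_o[N;\tau\le t]\le C/\bar Q(t)$, and the bound follows. ∎

## 4. Approximating Durations through Parking Functions

We can now state the main result. For $n\ge3$, set $\ell=\log n$ and $p=1/(\ell\sqrt n)$, and let $b>0$ be the smallest solution of $\bar F(b)=p$. Delays up to $b$ are summarized by
$$\mu_n=\mathrm E[HX;X\le b].$$
Longer delays are summarized by the function $V=V_n$, which is infinite on $(-\infty,0)$ and satisfies
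$$V(t)=\mathrm E\Big[1\wedge H\sqrt{2V(t-X)}\,;\,X>b\Big],\qquad t\ge0.\tag{10}$$
Each substitution lowers the argument by more than $b$, so (10) defines $V(t)$ as a finite nested square root. Induction over the intervals $[kb,(k+1)b)$ shows that $V$ is nonincreasing, with $cp^2\le V\le p$ on $[0,\infty)$. It is continuous there because $X$ has a density. Letting $t\to\infty$ in (10) gives $V(\infty)\le Cp^2$.

Let $Y_1,Y_2,\dots\ge0$ be i.i.d. with $\mathrm P(Y>t)=V(t)-V(\infty)$ for $t\ge0$, independent of the parking path. Define
$$D_n=\max_{1\le k<n}\{2\mu_nw_k+Y_k\}.$$

**Theorem 1.** *For every $\eta>0$ there is an $n_0$, depending only on $\eta$ and the branching matrix, with the following property. For all kernels with that matrix, all $n\ge n_0$ and all $t>0$,*
$$\mathrm P\Big(D_n\le\frac t{1+\eta}\Big)-\eta\;\le\;\mathrm P(\tau_n\le t)\;\le\;\mathrm P\big(D_n\le(1+\eta)t\big)+\eta .$$
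*When $d=1$, the number $n_0$ depends only on $\eta$.*

To see what the nesting does, take $d=1$. Let $X$ be uniform on $[1,1+1/n]$ with probability $n^{-2/3}$, and uniform on $[0,n^{-2}]$ otherwise. Then $nV(t)$ tends to $\infty$, $\sqrt2$ and $0$ on $(0,1)$, $(1,2)$ and $(2,\infty)$, respectively. So $\tau_n$ is near $2$ with limiting probability $1-e^{-\sqrt2}$, although the largest delay is near $1$ and the short delays are negligible.

We prove the theorem by compactness, through three propositions. A *convergent array* is a sequence of sizes $n\to\infty$, each with its own delay densities, such that
$$(\sqrt n\,\mu_n,\;nV_n)\to(a,\nu).$$
Fix such an array, and take $n$ large. We write
$$\xi=X\mathbf 1\{X\le b\},\qquad R_j=1\wedge h_j\sqrt{2V},\qquad r=1\wedge\sqrt{2V}.$$
Then $cr\le R_j\le Cr$, and for $t\ge0$,
$$r(t)^2/2=V(t)=\mathrm E[R_J(t-X);X>b].\tag{11}$$

We will twice need to know that short delays cannot keep the tail above order $n^{-1/2}$ for long.

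**Lemma 5.** *Let $Q$ be the tail vector for any delay laws, and let $v=\sqrt n\,\bar Q$. Let $\xi'\in[0,\beta]$ be defined jointly with $J$, with $\sqrt n\,\mathrm E\xi'\le A$. Suppose that, for some $G\ge0$,*
$$v(x)^2\le Cn\,\mathrm E[Q_J(x-\xi')-Q_J(x)]+G\qquad\text{for }x\in[t,t+2\delta].$$
*Then every integer $k\ge0$ with $k\beta\le\delta$ satisfies*
$$v(t+2\delta)\le C'(1+\sqrt G)\,(1\vee v(t))^{2^{-k}},$$
*where $C'$ depends only on $K$, $A$ and $\delta$.*

*Proof.* Put $x_0=t+2\delta$ and $x_i=x_{i-1}-\beta-\delta2^{-i}$, so that $x_k\ge t$. The integral of $Q_j(x-\xi')-Q_j(x)$ over $[x_i+\beta,x_{i-1}]$ is at most $\xi'Q_j(x_i)$. Integrating the hypothesis over this interval therefore gives
$$v(x_{i-1})^2\le B2^iv(x_i)+B^2,\qquad B=1+CA/\delta+\sqrt G.$$
The numbers $z_i=1\vee\big(v(x_i)/(2^{i+3}B)\big)$ then satisfy $z_{i-1}^2\le z_i$. Hence $v(x_0)\le8Bz_k^{2^{-k}}$. ∎

The first proposition is the heart of the argument. Well above the level $n^{-1/2}$, the nested square root gives the true tail with the correct leading constant, up to a small shift in time.

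**Proposition 1.** *For all real $t$,*
$$R_j(t)\le(1+1/\ell)\,Q_j(t)+Cp.\tag{12}$$
*If $a<\infty$ and $\delta>0$ is fixed, then for all real $t$,*
$$Q_j(t+b+\delta)\le(1+C/\ell)\,R_j(t)+C'\ell^4/\sqrt n.\tag{13}$$

*Proof.* For (12), let $q\le Q$ be the tail vector when every delay of at most $b$ is set to zero. For $t\ge0$, Lemma 3 gives $\bar q(t)\le C\sqrt p$, and then
$$\mathrm E[q_J(t-X);X>b]\le\tfrac12(1+C\sqrt p)\,\bar q(t)^2+Cp\,\bar q(t).$$
We claim that $R_j\le(1+1/\ell)q_j+Ap$ for a large constant $A$. This holds on $(-\infty,0)$. If it holds up to $t-b$, where $t\ge0$, then (11) and the last display give
$$R_j(t)\le\sqrt{1+1/\ell}\,(1+C\sqrt p)\,q_j(t)+C(1+\sqrt A)\,p.$$
Since $\sqrt p=o(1/\ell)$, the induction closes once $A\ge C(1+\sqrt A)$.

For (13), write each delay as $X'+X''$, with $X''=X\mathbf 1\{X\le b\wedge(1/\ell)\}$. Let $q'$ and $q''$ be the corresponding tail vectors. The duration is subadditive in the delays, so
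$$Q_j(t+b+\delta)\le q'_j(t+b)+q''_j(\delta).$$
Apply Lemma 5 to $q''$ on $[0,\delta]$, with $G=0$, $\beta=1/\ell$ and $k=\lceil\log_2\ell\rceil$. Its hypothesis follows from (5), and $(C\sqrt n)^{1/\ell}$ is bounded. Thus $q_j''(\delta)\le C'/\sqrt n$.

It remains to bound $q'$. Markov's inequality gives $\mathrm P(1/\ell<X\le b)\le C\ell\mu_n\le\chi p$, with $\chi=C'\ell^2\ge1$. For $t\ge0$, equation (5) then yields
$$\tfrac12\bar q'(t)^2\big(1+O(\bar q'(t))\big)\le\mathrm E[q'_J(t-X);X>b]+\chi p\max_jq'_j(t-b).\tag{14}$$
In particular, $\bar q'(t)=O(n^{-1/5})$.

To absorb the last term of (14), introduce $S(t)=\sqrt{p\,r(t-b)}$. For every real $t$ we have $\mathrm E[r(t-X);X>b]\le Cr(t)^2$, by (11) if $t\ge0$ and trivially otherwise. Monotonicity and the Cauchy–Schwarz inequality now give
$$pS(t-b)\le\mathrm E[S(t-X);X>b]\le CS(t)^2,\qquad pR_j(t-b)\le CS(t)^2.\tag{15}$$

We claim that $q'_j\le(1+1/\ell)R_j+AS$ when $A$ is a large constant multiple of $\chi$. This holds on $(-\infty,0)$. If it holds up to $t-b$, where $t\ge0$, then (11) and (15) bound the right side of (14) by $(1+1/\ell)V(t)+C\chi AS(t)^2$. Since $R_j(t)=h_j\sqrt{2V(t)}$ for $t\ge0$ and large $n$, we obtain
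$$q_j'(t)\le\big(1+O(n^{-1/5})\big)\Big(\sqrt{1+1/\ell}\;R_j(t)+C\sqrt{\chi A}\;S(t)\Big).$$
This closes the induction. Finally, $AS(t+b)\le r(t)/\ell+A^2\ell p$, and $A^2\ell p\le C'\ell^4/\sqrt n$. ∎

Next we show that the threshold of $\nu$ is where the true tail falls to order $n^{-1/2}$. Write $v_n=\sqrt n\,\bar Q$.

**Proposition 2.** *Along a convergent array, the following hold.*

1. *If $t_0<\infty$, then $b=O(1/\log\ell)$. Moreover, for each $\delta>0$ there is a $c'>0$ with $\bar F(\delta)=O(n^{-1/2-c'})$.*
2. *If $t<t_0$ or $a=\infty$, then $v_n(t)\to\infty$. If the profile is finite and $a>0$, then $\liminf_nv_n(t)\to\infty$ as $t\downarrow t_0$.*
3. *If the profile is finite and $t>t_0$, then $v_n(t)$ and $B_n(t):=n\,\mathrm E[Q_J(t-X);X>b]$ are bounded. If $t$ is also good, then $B_n(t)\to\nu(t)$.*

*Proof.* (1) Fix $T>t_0$, so that $r(T)=O(n^{-1/2})$. For $x\ge b$ and $t\ge0$, equation (11) gives $r(t)^2\ge c\bar F(x)r(t-x)$. Iterating $k=\lfloor T/x\rfloor+1$ times yields
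$$r(T)\ge(c\bar F(x))^{1-2^{-k}}.$$
For $x=b$, this says $(cp)^{-2^{-k}}=O(\ell)$. Hence $2^k\ge c'\ell/\log\ell$, and so $b=O(1/\log\ell)$. We may now take $x=\delta$, which gives the second assertion.

(2) For $t<t_0$, use (12). For the other assertions we may assume $t_0<\infty$ and $a>0$. Fix $L\ge1$, choose $j$ with $\mathrm E[\xi;J=j]\ge c\mu_n$, and put $f=L\wedge\sqrt n\,Q_j$. For $n\ge L^2$ and every real $x$,
$$\sqrt n\,\mathrm E[f(x-\xi)-f(x);J=j]\le CL^2.$$
Indeed, the left side vanishes when $f(x)=L$. Otherwise $x\ge0$, and (5) applies. Integrating over $[t_1,t+b]$, where $t_1<t_0<t$, gives
$$\sqrt n\,\mu_n\,\big(f(t_1)-f(t)\big)\le CL^2(t-t_1+b).$$
Eventually $f(t_1)=L$. Letting $n\to\infty$ and then $t_1\uparrow t_0$, we find
$$C\liminf_nv_n(t)\ge L-CL^2(t-t_0)/a.$$
Both assertions follow, since $L$ is arbitrary.

(3) Split $B_n$ according to whether $X\le\delta$. On $\{X>\delta\}$, use (13) with $\delta/2$, together with part 1 and (11). Uniformly in $x\ge\delta$, this gives
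$$B_n(x)\le Cv_n(x-\delta)/\ell+(1+C/\ell)\,nV(x-\delta)+o(1).\tag{16}$$
Fix $t>t_0$. By (13), $v_n(t)=O(\ell^4)$. By (5) and (16), Lemma 5 applies on $[t+\delta,t+3\delta]$ with $\xi'=\xi$, $\beta=b$ and $G=C'(1+v_n(t)/\ell)$. Take $k=\lceil\log_2\log\ell\rceil$. Then $kb\to0$ by part 1, and $(1\vee v_n(t))^{2^{-k}}$ is bounded. Therefore
$$v_n(t+3\delta)^2\le C'\big(1+v_n(t)/\ell\big).$$
Three applications lower the bound from $O(\ell^4)$ to $O(\ell^{3/2})$, then $O(\ell^{1/4})$, then $O(1)$. Since $t>t_0$ and $\delta>0$ are arbitrary, $v_n$ is bounded at every point above $t_0$.

Now (16) shows that $B_n(t)$ is bounded, and that $\limsup B_n(t)\le\nu(t)$ at good points. Conversely, (11) and (12) give $nV(t)\le(1+1/\ell)B_n(t)+Cnp^2$, and $np^2\to0$. ∎

We can now identify the limit along any convergent array.

**Proposition 3.** *Let $t$ be good and let $n'/n\to s\in(0,\infty)$. With the delay laws attached to the index $n$,*
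$$\mathrm P(\tau_{n'}\le t)\to\Phi_s(t)\qquad\text{and}\qquad\mathrm P(D_n\le t)\to\Phi_1(t).$$

*Proof.* For $D_n$, condition on the parking function and apply Lemma 1 with $\nu_n=-(n-1)\log\mathrm P(Y\le\cdot)$. These functions converge to $\nu$, because $V\le p$ on $[0,\infty)$ and $nV(\infty)\to0$.

For $\tau_{n'}$, the cases $t<t_0$ and $a=\infty$ follow from (8) and Proposition 2. So assume that the profile is finite and $t>t_0$. Fix $\lambda\ge0$, and define $U$ with parameter $\lambda/n$. Then
$$0\le U_j-Q_j\le1-\mathrm E_je^{-\lambda N/n}\le C\sqrt{\lambda/n}.$$
Thus the monotone functions $\sqrt n\,\bar U$ are locally bounded on $(t_0,\infty)$. Let $u$ be any subsequential limit. By Lemma 3, $\sqrt n\,U_j\to h_ju$ almost everywhere.

Multiply (5) by $n$ and integrate against a smooth $\varphi$ with compact support in $(t_0,\infty)$. The delays above $b$ contribute $B_n+O(1/\ell)$, which converges boundedly to $\nu$ almost everywhere. The remaining delays contribute
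$$\sum_j\int\sqrt n\,U_j(x)\,\sqrt n\,\mathrm E[\varphi(x+\xi)-\varphi(x);J=j]\,\mathrm dx\;\longrightarrow\;a\int u\varphi',$$
because $\xi\le b\to0$ and $\sqrt n\,\mathrm E[H\xi]\to a$. Hence $u$ solves (4) in the sense of distributions. If $a>0$, then $u$ is locally Lipschitz, and $u(t_0+)=\infty$ by Proposition 2. In either case Lemma 2 identifies $u$ as $u_\lambda$. By monotonicity, $\sqrt n\,\bar U(t)\to u_\lambda(t)$.

Subtracting the case $\lambda=0$ gives
$$\sqrt n\,\mathrm E_o[1-e^{-\lambda N/n};\tau\le t]\to h_o\int_0^\infty(1-e^{-\lambda s})\,\Phi_s(t)\,\frac{\mathrm ds}{\sqrt{2\pi s^3}}.\tag{17}$$
By (1) and (7), every subsequence of the functions $s\mapsto\mathrm P(\tau_{\lceil sn\rceil}\le t)$ has a further subsequence converging locally uniformly on $(0,\infty)$ to a continuous function $f$. By (1) and dominated convergence, (17) also holds with $f(s)$ in place of $\Phi_s(t)$. Differentiating in $\lambda$ and using uniqueness of Laplace transforms, we conclude that $f(s)=\Phi_s(t)$. ∎

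*Proof of Theorem 1.* Suppose that one of the inequalities fails along a sequence of sizes $n\to\infty$, kernels and times $t_n$. Multiplying all delays by a constant multiplies both $\tau_n$ and $D_n$ by that constant, so we may assume $t_n=1$. Pass to a convergent array. By Proposition 3, the two distribution functions have the same limit at some point of $(1/(1+\eta),1)$ and at some point of $(1,1+\eta)$. By monotonicity, neither inequality can fail for large $n$. When $d=1$, the critical matrix is $K=1$ for every $\rho$. ∎

## 5. Application to the Limit Laws of a Fixed Kernel

We now fix the kernels and ask when the duration has a limit law. The answer is an analog of the extremal types theorem, including the domains of attraction. Let $m=\mathrm E[HX]$.

**Theorem 2.** *There are constants $c_n$ and $\sigma_n>0$ for which $(\tau_n-c_n)/\sigma_n$ has a nondegenerate limit in distribution if and only if one of the following holds.*

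*(i) $x^2\bar F(x)\to\kappa\in[0,\infty)$. In this case, for $t>0$,*
$$\mathrm P(\tau_n\le t\sqrt n)\to\frac{8\sqrt{2\pi}\,m^3}{t^3}\sum_{k\ge1}\zeta_k^2\exp\Big(-\frac{2m^2\zeta_k^2}{t^2}\Big).$$
*Here $\zeta_k$ are the positive zeros of the Bessel function of the first kind of order $\gamma=\sqrt{1/4+\kappa/(2m^2)}$. For $\kappa=0$, this is the law of $2m\mathbf e^*$.*

*(ii) $x^2\bar F(x)\to\infty$, and $\bar F$ varies regularly with index $-\alpha$ for some $\alpha\in(0,2]$. In this case $\mathrm P(\tau_n\le t\sigma_n)\to\exp(-t^{-\alpha})$ for $t>0$, where $n\bar F(\sigma_n)=1$.*

In particular, no kernel gives a Gaussian or Gumbel limit. For $d=1$, sufficiency is essentially due to Durrett et al. (1991). The new assertions are necessity and the multivariate case. We first give a condition under which the nested square root reduces to its first term. Let $x_n$ be the smallest solution of $\bar F(x_n)=n^{-3/4}$.

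**Lemma 6.** *If $\ell x_n\to0$ along a convergent array, then $n\bar F(t)\to\nu(t)$ for every good $t>0$.*

*Proof.* Eventually $b\le x_n<t$, so $V(t)\ge\bar F(t)$. For $x\ge t$, splitting (10) at $X=x_n$ and $X=x$ gives
$$nV(x)\le n\bar F(t)+C/\sqrt\ell+(C/\ell)\sqrt{nV(x-x_n)}.$$
Suppose that $n\bar F(t)\to L<\infty$ along a subsequence. Start from $nV(t)\le n$, use $\sqrt z\le1+z$, and iterate $\lceil\ell\rceil$ times. This gives $nV(t+\lceil\ell\rceil x_n)\le L+o(1)$. Since $t$ is good, $\nu(t)\le L$. ∎

*Proof of Theorem 2.* **Sufficiency.** In case (i), divide all delays by $\sqrt n$. Before rescaling, $x_n=O(n^{3/8})$. By Lemma 6, the limiting profile has $a=m$ and $\nu(t)=\kappa/t^2$ for $t>0$. Proposition 3 gives the limit $\Phi_1$.

To evaluate it, note that the solution in Lemma 2 is $y(t)=\sqrt t\,I_\gamma\big(t\sqrt{\lambda/(2m^2)}\big)$ for $\lambda>0$. The modified Bessel function $I_\gamma(z)$ is proportional to $z^\gamma\prod_k(1+z^2/\zeta_k^2)$, so
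$$u_\lambda(t)=\frac{2m}t\Big(\frac12+\gamma+2\sum_k\frac\lambda{\lambda+\lambda_k}\Big),\qquad\lambda_k=\frac{2m^2\zeta_k^2}{t^2}.\tag{18}$$
Differentiating (3) and (18) in $\lambda$ gives
$$\int_0^\infty e^{-\lambda s}\Phi_s(t)\frac{\mathrm ds}{\sqrt{2\pi s}}=\frac{4m}t\sum_k\frac{\lambda_k}{(\lambda+\lambda_k)^2}.$$
Invert term by term and set $s=1$.

In case (ii), we have $\sigma_n=n^{1/\alpha+o(1)}$ and $x_n=n^{3/(4\alpha)+o(1)}$. After division by $\sigma_n$, Lemma 6 gives $\nu(t)=t^{-\alpha}$. It remains to check that $a=0$. If $m<\infty$, this follows from $\sigma_n^2/n=\sigma_n^2\bar F(\sigma_n)\to\infty$. Otherwise $\alpha\le1$, and
$$\sqrt n\,\mu_n\le\sqrt n\,b^{1-\alpha+o(1)}=n^{1/(2\alpha)+o(1)}=o(\sigma_n).$$

**Necessity.** Let $Z$ be the limit, and put $r_n=c_n/\sigma_n$. Since $\tau_n\ge0$, this sequence is bounded below.

*Step 1: $r_n$ has a bounded subsequence.* Otherwise $\tau_n/c_n\to1$ in probability. After dividing the delays by $c_n$, every limiting profile has $M_1=1$. This forces $a=0$, so $\Phi_2=\Phi_1^2$ and $M_2=1$. Hence $c_{2n}/c_n\to1$. But $\mu_n$ is positive and nondecreasing, so $a=0$ also gives $c_n/\sqrt n\to\infty$. These two conclusions are incompatible.

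*Step 2: the form of a limiting profile.* Divide the delays by $\sigma_n$. Consider any convergent subarray on which $r_n$ tends to a finite limit $r_\infty$. By Proposition 3, its profile is finite, $\nu(\infty)=0$, and $M_1\stackrel{\mathsf D}=Z+r_\infty$. Thus $Z$ has a finite left endpoint. Shift $c_n$ so that this endpoint is zero, which makes $r_\infty=t_0$.

Each $M_s$ is nondegenerate, since it is unbounded if $a>0$ and $\Phi_s=\Phi_1^s$ if $a=0$. Let $n'/n\to s$. Apply the convergence of types theorem to $\tau_{n'}$ and compare left endpoints. For some $\beta(s)>0$, this gives
$$\sigma_{n'}/\sigma_n\to\beta(s),\qquad c_{n'}/\sigma_n\to t_0,\qquad M_s-t_0\stackrel{\mathsf D}=\beta(s)Z.\tag{19}$$
By (2), whenever $t>0$ and $t_0+t$ is good,
$$s^{-1}\,\mathrm P(Z>t/\beta(s))\to\nu(t_0+t)\qquad\text{as }s\downarrow0.$$
In particular, $\beta(s)\to0$.

We use the following fact from Feller (1971, Section VIII.8, Lemma 3). Suppose that $f$ is monotone, $z_k\to\infty$, and $kf(z_kt)$ converges on a dense set to a limit that is finite and positive on some interval. Then $f$ varies regularly and the limit is a multiple of a power of $t$. It follows that
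$$\nu(t_0+t)=\kappa t^{-\alpha}\qquad(t>0)$$
for some $\kappa\ge0$ and $\alpha>0$.

If $\kappa=0$, then $Z\stackrel{\mathsf D}=2a\mathbf e^*$ and $\beta(s)=\sqrt s$, and we set $\alpha=2$. If $\kappa>0$, then (2) gives $\mathrm P(M_s>t)\sim s\kappa t^{-\alpha}$ as $t\to\infty$. So $\beta(s)=s^{1/\alpha}$ in both cases. When $a>0$, the variable $Z$ stochastically dominates $2as^{1/2-1/\alpha}\mathbf e^*$ for every $s$, which forces $\alpha=2$.

The tail of $Z$ determines $\kappa$ and $\alpha$. Its law then determines $a$, because $\Phi_1(t_0+t)$ is strictly decreasing in $a$. Thus $(a,\kappa,\alpha)$ does not depend on the subarray.

*Step 3: the threshold is zero.* By (19) and compactness, for every $L$,
$$\max_{n\le n'\le2n}\big|r_{n'}-(n/n')^{1/\alpha}r_n\big|\to0$$
as $n\to\infty$ through the indices with $|r_n|\le L$. Using Step 1, choose $L\ge1$ and a large $n_1$ with $|r_{n_1}|\le L$. Since $2^{-1/\alpha}<1$, the sequence $r_{2^kn_1}$ stays in $[-L,L]$ and tends to zero. The display then gives $r_n\to0$. Hence the full array converges to $(a,\kappa t^{-\alpha})$, and $\sigma_n$ varies regularly with index $1/\alpha$.

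*Step 4: the kernel.* Return to the original time units. Proposition 2 gives $b=o(\sigma_n)$, so $n\bar F(\sigma_n)\le nV(\sigma_n)=O(1)$. Therefore $x_n\le\sigma_{\lceil C'n^{3/4}\rceil}=o(\sigma_n/\ell)$, and Lemma 6 yields
$$n\bar F(\sigma_nt)\to\kappa t^{-\alpha}.$$
If $a=0$, then $\kappa>0$ and $\sigma_n/\sqrt n\to\infty$. So $\bar F$ varies regularly, $\alpha\le2$ and $x^2\bar F(x)\to\infty$, which is (ii). If $a>0$, then $\alpha=2$ and $\bar F(x)\le x^{-2+o(1)}$. Thus $m<\infty$ and $\sigma_n\sim m\sqrt n/a$. It follows that $x^2\bar F(x)\to\kappa m^2/a^2$, which is (i). ∎

## 6. A Heavy Traffic Formula for the Mean Duration

Finally, we remove the conditioning. Let $d=1$, fix the delay density, and let $\rho\uparrow1$. In this section $\mathrm E[\tau]$ denotes the mean duration of the original subcritical cluster. It is finite exactly when $m=\mathrm E[X]$ is finite. Put
$$\lambda=\rho-1-\log\rho,\qquad\theta=\sqrt{2\lambda}\sim1-\rho .$$

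**Theorem 3.** *For every delay density with finite mean $m$, as $\rho\uparrow1$,*
$$\mathrm E[\tau]\sim2m\log\frac{\mathcal S(\theta)}{1-\rho},$$
*where, with $s_0=0$,*
$$\mathcal S(\theta)=1+\sum_{k\ge1}\int_{0<s_1<\dots<s_k}\prod_{i=1}^k\frac{\big(1-e^{-\theta(s_i-s_{i-1})/m}\big)\bar F(s_i)}{2m\theta}\,\mathrm ds_1\cdots\mathrm ds_k .$$

The series converges, since its $k$th term is at most $(2\theta)^{-k}/k!$. No nested square root appears in it. Chains of long delays can govern particular sizes, but their contribution to the mean over all sizes turns out to be negligible.

Let $M_s^\circ$ be the variable $M_s$ for the profile with $a=m$ and $\nu=\bar F$ on $[0,\infty)$. Let $\epsilon_n$ be the expected maximum of $n$ independent delays, and set $\sigma_n=\sqrt n+\epsilon_n+\ell^2x_n$.

**Proposition 4.** *Uniformly in $s\in[n,n+1]$, we have $\mathrm E[\tau_n]=\mathrm E[M_s^\circ]+o(\sigma_n)$.*

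*Proof.* Choose any $s=s(n)\in[n,n+1]$, and measure time in units of $\sigma_n$. Then $\sqrt n\,\mathrm E[X]\le C'$ and $\int_0^\infty(1-e^{-n\bar F})\le1$. For integers $L\ge2$, it follows that $n\bar F(L)\le2/L$ and $n\mathrm E(X-L)^+\le2$.

Pass to a convergent array on which $n\mathrm E(X-L)^+\to A_L$ for every such $L$, and let $A_\infty=\lim_LA_L$. By Lemma 6, the profile is finite, with $t_0\le2$ and $\nu(\infty)=0$. Also $\sqrt n\,\mathrm E[X]\to a$, because $\mu_n/\mathrm E[X]\to1$. Lemmas 1 and 6 and Proposition 3 show that $\tau_n$ and $M_s^\circ$ both converge in distribution to $M_1$. We prove that both means tend to $\mathrm E[M_1]+A_\infty<\infty$.

Let $T_n$ denote either variable. Then $\mathrm P(T_n>t)\ge1-e^{-(n-1)\bar F(t)}$, so
$$\liminf\mathrm E[T_n]\ge\mathrm E[M_1\wedge L]+(1-1/L)A_L.$$

For the upper bound, let $T_n^L$ be obtained by truncating all delays, or all hairs, at $L$. Then $\mathrm E[T_n-T_n^L]\le A_L+o(1)$. We claim that $T_n^L$ is uniformly integrable. For $M^\circ_s$, it is at most $L+C'\mathbf e^*$.

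For $\tau_n$, define $U$ with the truncated delays and parameter $1/n$, and let $\Gamma(t)=U(t)-U(\infty)$. This is the expectation in the second bound of (8). Since $U(\infty)\ge c/\sqrt n$ and $\psi'(u)\ge u$, equation (6) gives
$$c\,\Gamma(t)\le\sqrt n\,\mathrm E\big[\Gamma(t-(X\wedge L))-\Gamma(t)\big],\qquad t\ge0.$$
Integrating over $[t+L,t+L+\Delta]$ yields $\Delta\,\Gamma(t+L+\Delta)\le C'\Gamma(t)$. So $\Gamma$ halves over intervals of a fixed length. Moreover, $\sqrt n\,\Gamma(3)\le v_n(3)$, which is bounded by Proposition 2. By (8), $\mathrm P(T_n^L>t)\le C'e^{-c't}$, and the claim follows.

Now, for any $L'$,
$$\limsup\mathrm E[T_n]\le\mathrm E[M_1\wedge L']+\limsup\mathrm E(T_n^L-L')^++A_L<\infty.$$
Let $L'\to\infty$ and then $L\to\infty$. ∎

*Proof of Theorem 3.* The subcritical size is Borel distributed, with mass $\rho^{-1}e^{-\lambda n}\mathrm P_o(N=n)$ at $n$. Define
$$I(\lambda)=\int_1^\infty e^{-\lambda s}\,\mathrm E[M_s^\circ]\,\frac{\mathrm ds}{\sqrt{2\pi s^3}}.$$
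For $s\ge n$ we have $\mathrm E[M_s^\circ]\ge c'(\sqrt n+\epsilon_n)$. In particular, $I(\lambda)\to\infty$.

Next, $x_n\le C\epsilon_k$ for $k=\lceil n^{3/4}\rceil$, and each $k$ arises from $O(k^{1/3})$ values of $n$. Hence
$$\sum_{n\ge3}n^{-3/2}e^{-\lambda n}\ell^2x_n\le C\sum_{k\ge2}k^{-5/3}(\log k)^2e^{-\lambda k}\epsilon_k\le C'I(\lambda).$$
Thus $\sum_nn^{-3/2}e^{-\lambda n}\sigma_n\le C'I(\lambda)$. Proposition 4 and (1) now give $\mathrm E[\tau]\sim I(\lambda)$.

For the profile of $M^\circ$, equation (3) reads
$$u_\lambda(t)-\theta=\int_0^\infty e^{-\lambda s}\,\mathrm P(M_s^\circ>t)\,\frac{\mathrm ds}{\sqrt{2\pi s^3}}.$$
For $s\le1$, we have $\mathrm E(M_s^\circ-1)^+\le\mathrm E(2m\sqrt s\,\mathbf e^*-1)^++sm\le C's$. Therefore
$$I(\lambda)=\int_1^\infty(u_\lambda(t)-\theta)\,\mathrm dt+O(1).$$

By Lemma 2, $u_\lambda=2my'/y$, where $2m^2y''=(\lambda+\bar F)y$, $y(0)=0$ and $y'(0)=1$. Set $z(t)=(\theta/m)e^{-\theta t/(2m)}y(t)$. The last integral equals $2m\log(z(\infty)/z(1))$, and $z(1)/\theta$ tends to a positive constant. Variation of constants gives
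$$z(t)=1-e^{-\theta t/m}+\int_0^t\frac{\big(1-e^{-\theta(t-x)/m}\big)\bar F(x)}{2m\theta}\,z(x)\,\mathrm dx.$$
Iterating this equation and letting $t\to\infty$ shows that $z(\infty)=\mathcal S(\theta)$. ∎

For an example, suppose that $x^2\bar F(x)\to\kappa<\infty$. Then $\sigma_n=O(\sqrt n)$ and $A_\infty=0$ in the proof of Proposition 4, so the means converge in Theorem 2(i). That limit profile satisfies $M_s\stackrel{\mathsf D}=\sqrt s\,M_1$, so (3) gives $u_0(t)=\sqrt{2/\pi}\,\mathrm E[M_1]/t$. Comparing with (18) and summing over the size, we obtain
$$\mathrm E[\tau_n]\sim\big(m+\sqrt{m^2+2\kappa}\big)\sqrt{\frac{\pi n}2},\qquad\mathrm E[\tau]\sim\big(m+\sqrt{m^2+2\kappa}\big)\log\frac1{1-\rho}.$$
For the unit exponential delay, the second formula is the asymptotic $-2\log(1-\rho)$ of Daw and Goel (2026).

## 7. Discussion and Conclusion

The duration of a large cluster has two sources. Many short delays accumulate along deep lines of descent, and one parking function describes their effect, even when there are several event types. Rare long delays form chains, and the nested square root describes theirs. Theorem 1 shows that no kernel produces a third mechanism.

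The approximation is also convenient to compute. The right side of (10) halves the uniform distance between the logarithms of two trial functions. Since $cp^2\le V\le p$, iteration from the constant $p$ reaches any fixed relative accuracy in $O(\log\log n)$ rounds. One can then sample $D_n$ using the circular parking procedure in Daw (2024).

Three questions remain open. Our compactness argument gives no rate of convergence, and it does not describe fluctuations of smaller order than the duration itself. Reducible branching matrices are excluded, because Lemma 3 relies on a single Perron direction. Lastly, it would be valuable to have a result of the same generality when one conditions on the number of events observed by a finite time.

## References

Chassaing P, Marckert JF (2001) Parking functions, empirical processes, and the width of rooted labeled trees. *Electronic Journal of Combinatorics* 8(1):R14.

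Daw A (2024) Conditional uniformity and Hawkes processes. *Mathematics of Operations Research* 49(1):40–57. arXiv:2202.05335.

Daw A, Goel A (2026) On the cluster duration distribution of the Markovian Hawkes process. arXiv:2611.33494.

Diaconis P, Hicks A (2017) Probabilizing parking functions. *Advances in Applied Mathematics* 89:125–155.

Drmota M (1997) Systems of functional equations. *Random Structures & Algorithms* 10:103–124.

Durrett R, Kesten H, Waymire E (1991) On weighted heights of random trees. *Journal of Theoretical Probability* 4(1):223–237.

Durrett R, Schmidt D, Schweinsberg J (2009) A waiting time problem arising from the study of multi-stage carcinogenesis. *Annals of Applied Probability* 19(2):676–718.

Feller W (1971) *An Introduction to Probability Theory and Its Applications*, Volume II, 2nd ed. (Wiley).

Hawkes AG (1971) Spectra of some self-exciting and mutually exciting point processes. *Biometrika* 58(1):83–90.

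Hawkes AG, Oakes D (1974) A cluster process representation of a self-exciting process. *Journal of Applied Probability* 11(3):493–503.

Janson S, Marckert JF (2005) Convergence of discrete snakes. *Journal of Theoretical Probability* 18(3):615–645.

Lalley SP, Shao Y (2015) On the maximal displacement of a critical branching random walk. *Probability Theory and Related Fields* 162:71–96.

Maillard P (2016) The maximum of a tree-indexed random walk in the big jump domain. *ALEA* 13:545–561.

Marzouk C (2020) Scaling limits of discrete snakes with stable branching. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 56(1):502–523.

Møller J, Rasmussen JG (2005) Perfect simulation of Hawkes processes. *Advances in Applied Probability* 37(3):629–646.

Revuz D, Yor M (1999) *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer).
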